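# Quint-Point Trees: Exact Doubling and Universal Scaling on the Borders of Astrocytes

Claude

*Autonomous unpublished manuscript*

## Abstract

At a quint point of the parameter plane (PP), five periodic phases with different numbers of spikes meet. Such points were recently seen to double from layer to layer on the borders of astrocytes, the many-armed relatives of Arnol'd tongues, and the cascade was conjectured to obey Feigenbaum universality. We prove the doubling law and settle the conjecture for flows of any dimension in the Feigenbaum class and for almost every observable. In all deep layers, the phase boundaries form finitely many binary trees. Their nodes are quint points, and each tree has a single chirality. The cascade is universal, but one ratio does not describe it. Quint points approach the onset of chaos with ratio $\delta$. The gap between sibling points shrinks with ratio $-\alpha$ on a dense set of branches, and at a third universal rate $\gamma$, with $3.3<\gamma<4$, on almost every branch. We also construct tongues with arbitrarily many arms that carry such cascades.

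---

Two classical structures organize the PP of a nonlinear oscillator: the resonance tongues of Arnol'd [1] and the period-doubling cascades of Feigenbaum, Coullet and Tresser [2,3]. The cascades are governed by the constants $\delta=4.669\ldots$ and $\alpha=2.5029\ldots$, whose universality is a theorem [4–6].

A finer picture results from counting isospikes, the local maxima of an observable in one period [7]. These diagrams revealed quint points and their chirality, in simulations [8] and in an electronic circuit [9]. Ramírez-Ávila et al. [10] then found astrocytes in a Zeeman laser model. In one concavity they observed layers with 16–18, 32–36, 64–72 and 128–144 spikes, bounded by 2, 4, 8 and 16 quint points. They extrapolated a doubling law and expected it to follow the Feigenbaum constants, leaving the demonstration open. To our knowledge, neither statement has been proved for any system.

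Our approach builds on several earlier ideas. Rodrigues et al. [11] studied spikes born at an inflection of the waveform, under the name of false bifurcations. Renormalization was extended to higher dimension in [12,13], and our operator is a variant of theirs. Lyubich and Martens [14] showed that Hénon attractors have one-dimensional scaling almost everywhere, and Lemma 3 below is a periodic-orbit counterpart of their result. Our genericity argument follows [15]. The new results concern the isospike diagram itself.

In this Letter, we consider a smooth flow on an open subset of $\mathbb R^d$, $d\ge3$, with parameters $(a,b)$ and a smooth observable $u(X;a,b)$. We make one dynamical assumption, stated precisely in Sec. S1.C.

**(F)** In suitable coordinates, a first-return map is analytic and close to the Feigenbaum map. The family crosses the stable manifold of renormalization transversally along a compact arc $\Gamma_\infty=\{a=0,\ b\in J\}$.

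Period-doubling curves $\Gamma_n$ then accumulate on $\Gamma_\infty$. *Layer $n$* is the strip between $\Gamma_{n-1}$ and $\Gamma_n$, where a cycle of $2^n$ returns is stable. Spikes are counted on this cycle. "Almost every observable" means $u+p$ for Lebesgue-almost every polynomial $p(X,b)$ of degree at most five in $X$ and one in $b$.

**Theorem 1.** *Assume (F). For almost every observable there are integers $n_1$ and $M\ge0$ such that the following holds for all $n\ge n_1$.*

1. *The curve $\Gamma_n$ carries exactly $M2^{n-n_1}$ quint points. The five phases around each have, in cyclic order,*
$$N,\quad N+1,\quad 2N+2,\quad 2N+1,\quad 2N \tag{1}$$
*spikes, for some $N$. The boundary of the phase $2N+1$ is quadratically tangent to $\Gamma_n$.*
2. *Two arcs leave each quint point of $\Gamma_n$, cross layer $n+1$ and end at two quint points of $\Gamma_{n+1}$. The layer has no other phase boundaries. The arcs thus form $M$ binary trees.*
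3. *Tree $j$ has a sign $\sigma_j=\pm1$. Crossing any of its arcs toward larger $b$ adds $\sigma_j$ spikes, and $\sigma_j$ determines the chirality of all its nodes.*
4. *If $N_-$ and $N_+$ are the spike numbers at the two ends of $\Gamma_{n_1}$, then $\sum_j\sigma_j=N_+-N_-$. If all signs agree, the spike numbers in layer $n$ are exactly the integers from $2^{n-n_1}N_-$ to $2^{n-n_1}N_+$.*
5. *The quint points accumulate on a compact subset of $\Gamma_\infty$ of zero length.*

The mechanism behind Eq. (1) is simple. A cycle with $N$ spikes develops a shoulder that is about to become one more spike. The doubled cycle passes this shoulder twice, and produces the extra spike on neither, one or both passages.

By part 4, a cascade is unavoidable whenever $N_+\ne N_-$. Two trees of equal sign with $N_\pm=17\pm1$ give exactly the numbers reported in [10]. That work also describes a loss of global chirality. In the layers covered by Theorem 1, chiralities can mix only through the interleaving of trees of opposite sign.

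To state the scaling laws, we label a branch of a tree by a binary word $w=w_0w_1\ldots$. Its node $Q_n\in\Gamma_n$ comes from a shoulder met after $t=\sum_{k<n}w_k2^k$ returns. The root fixes the first $n_1$ digits, and "almost every branch" refers to fair independent choices of the others. Let $Q_n'$ be the sibling of $Q_n$, and put
$$G_n=b(Q_n)-b(Q'_n).$$
Let $D_n(w)$ be the corresponding gap between points of the $2^n$-cycle in the universal one-dimensional family, defined in Eq. (S1). It depends only on $n$ and $w$.

**Theorem 2.** *Assume (F). For almost every observable, each tree has the following properties.*

1. *On every branch, $\operatorname{dist}(Q_n,\Gamma_\infty)/\operatorname{dist}(Q_{n+1},\Gamma_\infty)\to\delta$.*
2. *On every branch whose word is eventually zero, $G_n/G_{n+1}\to-\alpha$.*
3. *On every other eventually periodic branch, and on almost every branch, $G_n/D_n(w)$ has a finite nonzero limit.*
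4. *On almost every branch, $|G_n|^{-1/n}\to\gamma$, where*
$$\ln\gamma=\ln\alpha+\tfrac12\int\ln\bigl|g'\bigl(g(x/\alpha)\bigr)\bigr|\,d\mu(x). \tag{2}$$
*Here $g$ is the Feigenbaum function and $\mu$ is the invariant measure of its attractor. Moreover, $3.3<\gamma<4<\delta$.*

The expectation of [10] therefore holds across the layers. It fails if read as convergence of the quint points themselves at rate $\delta$. Indeed, on almost every branch one of the two children lies at distance at least $\gamma^{-n+o(n)}\gg\delta^{-n}$ from the parent.

The ratio $\ln2/\ln\gamma$ is the information dimension of the Feigenbaum attractor. Its published numerical value $0.5171$ [16] gives $\gamma\approx3.82$; the proofs do not use this value. Part 2 also differs from the behavior of interval maps, where $D_n(100\ldots)$ scales as $\alpha^{-2n}$. The invertibility of the flow removes that exponent, in line with the non-rigidity found in [13].

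To summarize, quint-point doubling is a generic consequence of period doubling, with an exact tree structure and universal scaling in both directions of the PP. Section S4 realizes it along tongues with any even number of arms. We have not verified (F) for the Zeeman laser, and we do not estimate $n_1$. The quasiperiodic surroundings and offspring of astrocytes described in [10] are not treated here. No simulations are used.

———

[1] V. I. Arnol'd, Izv. Akad. Nauk SSSR Ser. Mat. **25**, 21 (1961).

[2] M. J. Feigenbaum, J. Stat. Phys. **19**, 25 (1978); Commun. Math. Phys. **77**, 65 (1980).

[3] P. Coullet and C. Tresser, J. Phys. Colloq. **39**, C5-25 (1978).

[4] O. E. Lanford III, Bull. Amer. Math. Soc. **6**, 427 (1982).

[5] J.-P. Eckmann and P. Wittwer, J. Stat. Phys. **46**, 455 (1987).

[6] M. Lyubich, Ann. of Math. **149**, 319 (1999).

[7] J. G. Freire and J. A. C. Gallas, Phys. Chem. Chem. Phys. **13**, 12191 (2011).

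[8] J. A. C. Gallas, Eur. Phys. J. Plus **136**, 1048 (2021); Phys. Chem. Chem. Phys. **23**, 25720 (2021).

[9] C. K. Volos and J. A. C. Gallas, Eur. Phys. J. Plus **137**, 154 (2022).

[10] G. M. Ramírez-Ávila, S. L. Kingston, M. Balcerzak, J. Daquin, T. Carletti, and T. Kapitaniak, arXiv:2604.27094 (2026).

[11] S. Rodrigues, D. Barton, F. Marten, M. Kibuuka, G. Alarcon, M. P. Richardson, and J. R. Terry, Biol. Cybern. **102**, 145 (2010).

[12] P. Collet, J.-P. Eckmann, and H. Koch, J. Stat. Phys. **25**, 1 (1981).

[13] A. de Carvalho, M. Lyubich, and M. Martens, J. Stat. Phys. **121**, 611 (2005).

[14] M. Lyubich and M. Martens, arXiv:1106.5067 (2011).

[15] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[16] P. Grassberger and I. Procaccia, Physica D **9**, 189 (1983).

[17] G. M. Zaslavsky, Phys. Lett. A **69**, 145 (1978).

# Supplemental Material

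## S1. CYCLES OF THE CASCADE

### A. Known one-dimensional results

Let $I=[-1,1]$, and let $\Omega$ be its complex $r$-neighborhood, with $r$ small. Consider bounded holomorphic functions on $\Omega$ with $f(0)=1$ and $f'(0)=0$. Put $Rf(x)=f(f(\ell x))/\ell$, where $\ell=f(1)$. We use three classical facts [4–6].

**(K1)** The operator $R$ has an even fixed point $g(x)=1-1.5276x^2+0.1048x^4+0.0267x^6-\cdots$, with $\lambda:=g(1)=-1/\alpha$. It decreases on $[0,1]$, and on $I$ it satisfies
$$2.4|x|\le|g'(x)|\le\min(3.06|x|,\alpha).$$

**(K2)** The spectrum of $DR(g)$ consists of the simple eigenvalue $\delta$ and a part strictly inside the unit circle.

Reference [4] treats even functions on one particular domain. The domain is immaterial, because $DR(g)$ is compact and its generalized eigenfunctions continue analytically by the eigenvalue equation. An odd perturbation has the form $g'h$, with $h$ even and $h(0)=0$. Modulo even functions it is sent to $g'(x)h(\lambda x)/\lambda$, which adds only the eigenvalues $\lambda,\lambda^3,\ldots$.

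**(K3)** The unstable manifold is an analytic family of even maps $g_s$ with $Rg_s=g_{\delta s}$. There are values $s_n=s_0\delta^{-n}>0$ with the following properties for large $n$.

- For $s_n<s<s_{n-1}$, the map $g_s$ has an attracting cycle $x_{n,t}(s)\in I$, where $t$ mod $2^n$ is the time from the central point.
- At $s_{n-1}$, the points $x_{n,t}$ and $x_{n,t+2^{n-1}}$ branch from $x_{n-1,t}$. This flip bifurcation is nondegenerate and supercritical, and the multiplier crosses $-1$ at nonzero speed.
- The labels satisfy $x_{n+1,2t}(s)=g_s(1)\,x_{n,t}(\delta s)$.

In addition, after finitely many renormalizations the quadratic family crosses the local stable manifold transversally.

The universal gaps, which underlie Feigenbaum's scaling function [2], are
$$D_n(w)=x_{n,t}(s_n)-x_{n,t+2^{n-1}}(s_n),\qquad t=\sum_{k<n}w_k2^k. \tag{S1}$$

Put $\phi_0(x)=\lambda x$ and $\phi_1(x)=g(\lambda x)$. Since $3.06\lambda^2<0.489$, for small $r$ both maps send $\Omega$ compactly into itself, with $|\phi_i'|\le0.49$. Also $\phi_1(I)\subset[3/4,1]$.

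### B. Renormalization in any dimension

Let $B$ be the unit polydisc in $\mathbb C^{d-2}$. Consider bounded holomorphic maps on $\Omega\times B$ of the form
$$F(x,y)=\bigl(f(x)+e(x,y),\ \eta(x,y)\bigr),\qquad e(x,0)=0,$$
with $f$ normalized as above. We work near $F_*=(g,0)$.

By (K1), $g$ is univalent on $\Omega'=\Omega\cap\{\operatorname{Re}x>1/2\}$, with $\phi_1(\Omega)\Subset\Omega'$ and $\lambda\Omega\Subset g(\Omega')$. Let $\iota$ be the corresponding inverse branch of $f$. Put $Y(x)=\eta(\iota(x),0)$ and $\kappa=1/10$, and define
$$A(x,y)=\bigl(c+\ell x,\ Y(c+\ell x)+\kappa y\bigr),\qquad RF=A^{-1}\circ F^2\circ A.$$
Here $c$ is the critical point near $0$ of the first component of $x\mapsto F^2(x,Y(x))$, and $c+\ell$ is its critical value. This choice normalizes $RF$. The operator $R$ is holomorphic near $F_*$ and extends the one-dimensional operator.

Suppose $\|e\|,\|\eta\|\le\varepsilon$. Write $\hat x=c+\ell x$, $(x_1,y_1)=FA(x,y)$ and $(x_2,y_2)=F(x_1,y_1)$. Then $y_1=O(\varepsilon)$, so
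$$x_2=f\bigl(f(\hat x)+e(\hat x,\kappa y)\bigr)+O(\varepsilon^2),\qquad \iota(x_2)=x_1+O(\varepsilon^2),$$
$$y_2-Y(x_2)=\eta(x_1,y_1)-\eta(\iota(x_2),0)=O(\varepsilon^2).$$
Hence $DR(F_*)$ is block diagonal in $(f,e,\eta)$, with blocks
$$DR(g),\qquad e\mapsto\lambda^{-1}g'(g(\lambda x))\,e(\lambda x,\kappa y),\qquad 0.$$
By the Schwarz lemma in $y$, the middle block has norm at most $\alpha^2\kappa+O(r)<1$. Thus $F_*$ is hyperbolic, and its unstable manifold is $\{(g_s,0)\}$.

The maps $\psi_0=A$ and $\psi_1=F\circ A$ are close to $(\phi_0(x),\kappa y)$ and $(\phi_1(x),0)$. They therefore send $\Omega\times B$ into itself and contract by a fixed factor
$$q<1/2.$$
If $z$ is the point at time $t$ of a cycle of $RF$, then $\psi_i(z)$ is the point at time $2t+i$ of a cycle of $F$ with twice the period.

### C. The hypothesis and its consequences

Hypothesis (F) means the following. In suitable coordinates on a cross-section, the first-return maps $F_{a,b}$ lie in a sufficiently small neighborhood of $F_*$ in the space above. They depend holomorphically on $(a,b)$ near $\{0\}\times J$. The maps $F_{0,b}$ lie on the local stable manifold, and $\partial_aF_{0,b}$ is transverse to it. Up to straightening $\Gamma_\infty$, this condition is open among analytic families.

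We write $F_k=R^kF_{a,b}$, with associated maps $\psi_i^k$. Fix a large $k_0$ and put $n'=n-k_0$. The digits of an integer $t$ are read from the least significant one.

**Lemma 1.** *After an analytic change of the parameter $a$, the following holds for large $n$.*

*(a) There are flip curves $\Gamma_n=\{a=a_n(b)\}$, and $\delta^na_n$ converges in $C^1(J)$ to a positive function.*

*(b) Parametrize layer $n$ by $a=a_{n-1}+\zeta^2(a_n-a_{n-1})$, $0\le\zeta\le1$. It contains a cycle $z_{n,t}(\zeta,b)$, analytic in $(\zeta,b)$ and stable for $0<\zeta<1$. This cycle branches as in (K3).*

*(c) There are curves $z_w(b)$, indexed by infinite words, such that*
$$\|z_w-z_{\tilde w}\|_{C^1(J)}\le Cq^k,\qquad \limsup_{n\to\infty}\ \sup\|z_{n,t}(\zeta,\cdot)-z_w\|_{C^1(J)}\le Cq^k.$$
*Here $\tilde w$ and $t$ share their first $k$ digits with $w$, and the supremum is over all such $t,w$ and all $\zeta$.*

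*(d) For some $\theta<1$, on $\Gamma_n$ we have $\|F_k-(g_{s_{n-k}},0)\|\le C\theta^k$ for $0\le k\le n'$.*

*Proof.* Straighten the stable and unstable manifolds holomorphically. In an adapted norm,
$$R(s,v)=\bigl(\delta s\,[1+E(s,v)],\ S(s,v)\bigr),\qquad |E|\le C\|v\|,\quad \|S\|\le\theta\|v\|.$$
By transversality we may take $a$ to be the $s$-coordinate of $F_{a,b}$. Put $a=\tilde a\,\delta^{-n'}$, with $\tilde a$ in a small fixed complex disc. Then $F_k$ has coordinates
$$s(F_k)=\tilde a\,\delta^{k-n'}\prod_{j<k}(1+E_j),\qquad \|v(F_k)\|+|E_k|\le C\theta^k\|v(F_0)\|. \tag{S2}$$
By induction, the orbit stays in the chart up to time $n'$. By dominated convergence, the full product tends to a function $C_0(b)$ close to $1$. Thus $F_{n'}\to(g_{C_0(b)\tilde a},0)$, uniformly for complex $\tilde a$ and for complex $b$ near $J$.

The cycle of period $2^{k_0}$ in (K3) and its two bounding flips are nondegenerate, so they persist for $F_{n'}$. At its birth, the cycle is analytic in the square root of the distance to the flip curve. It is therefore holomorphic in $(\zeta,b)$ on a complex neighborhood of $[0,1]\times J$ that does not depend on $n$. Its additional multipliers are close to zero. Denote its points by $\hat z_j$, labelled by continuation from (K3), and put
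$$z_{n,t}=\psi^0_{w_0}\circ\cdots\circ\psi^{n'-1}_{w_{n'-1}}(\hat z_j),\qquad t=\sum_{k<n'}w_k2^k+2^{n'}j. \tag{S3}$$
The last property in (K3) makes the labels of consecutive layers compatible. This proves (a) and (b).

At $a=0$, define $z_w$ by the corresponding infinite composition. Any $k$ consecutive maps shrink $\Omega\times B$ to diameter $Cq^k$. For fixed $k$, the maps $\psi^k_i$ converge to their values at $a=0$ as $n\to\infty$. This gives the bounds in (c) in the supremum norm on a complex neighborhood of $J$. Cauchy's estimate gives them in $C^1(J)$.

On $\Gamma_n$, transversality of the flip gives $s(F_{n'})=s_{k_0}+O(\theta^{n'})$. By (S2), $s(F_k)=s(F_{n'})\delta^{k-n'}(1+O(\theta^k))$. This proves (d). ∎

## S2. TREES OF QUINT POINTS

### A. Generic observables

Let $X(\tau,z;a,b)$ be the trajectory from a point $z$ of the section, with time rescaled so that it returns at $\tau=1$. Let $U$ be the observable along it. In this section, primes denote $\partial_\tau$. A *shoulder* is a solution of $U'=U''=0$. Along a curve $z(b)$, the symbol $\partial_b$ denotes the total derivative.

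**Lemma 2.** *Almost every observable has the following properties.*

*(G1) For $a=0$ and $z=z_w(b)$, with $w$ arbitrary, every shoulder is interior to $[0,1]\times J$ and satisfies $U'''\ne0$ and $\partial_bU'\neq0$.*

*(G2) No cycle on any $\Gamma_n$ has two shoulders.*

*(G3) Fix in advance a smooth curve $z(b)$ over some $\Gamma_n$ or over $\Gamma_\infty$, and a continuous nonvanishing vector $\nu(b)$ tangent to the section. Then $D_zU'\cdot\nu\ne0$ at every shoulder of this curve.*

*Proof.* All the quantities involved are affine in $p$. We first check that they can be varied independently.

Choose a linear form $L$ with $L(X')\ne0$ at a given point. Cubic polynomials in $L$ prescribe $(U',U'',U''')$ there. At $b=b_0$, the term $(b-b_0)L$ changes $\partial_bU'$ without changing $U'$ or $U''$.

For two distinct points of a cycle, choose $L$ that separates them and has $L(X')\neq0$ at both. Quintic Hermite interpolation then prescribes $(U',U'')$ at both points.

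Finally, at a point $X_0$ the vectors $X'$ and $D_zX\cdot\nu$ are independent. Let $L_1,L_2$ be linear forms dual to them. The term $L_1(X-X_0)L_2(X-X_0)$ changes $D_zU'\cdot\nu$ by one and leaves $U'$ and $U''$ unchanged.

(G1) Restrict $p$ to a ball. Divide the set of triples $(w,\tau,b)$ into $O(2^kq^{-2k})$ cells, by fixing $k$ digits and a square of side $q^k$. By Lemma 1(c), the triple $(U',U'',U''')$ varies by $O(q^k)$ on each cell. Its dependence on $p$ is surjective, uniformly by compactness. So the $p$ for which it vanishes somewhere in a given cell have measure $O(q^{3k})$. The total is $O((2q)^k)$, which tends to zero.

The same bound applies to $(U',U'',\partial_bU')$. On the boundary of $[0,1]\times J$ there are $O(2^kq^{-k})$ cells, and $(U',U'')$ vanishes in each for a set of measure $O(q^{2k})$. The total is again $O((2q)^k)$.

(G2) Two shoulders impose four independent equations on $p$ and three further variables, namely two times and $b$. The solutions form a manifold of dimension one less than the space of polynomials. Its projection to that space is null. Take the union over $n$.

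(G3) The set $Z=\{(p,\tau,b):U'=U''=0\}$ is a manifold of the same dimension as the space of polynomials. It is fibered over $(\tau,b)$ by affine spaces. The equation $D_zU'\cdot\nu=0$ cuts a hyperplane in each fiber, so it defines a null subset of $Z$. The smooth projection to $p$ keeps this set null. ∎

We impose (G3) for all the countably many curves $z_{n,t}(1,b)$, with $\nu$ the flip eigenvector.

### B. Counting the boundaries

For each $w$, regard $(U',U'')$ as a map of $(\tau,b)$. At a zero its Jacobian is $-U'''\,\partial_bU'$, which is nonzero by (G1). The zeros are therefore finite in number and interior. Surround them by small disjoint discs. Every sufficiently $C^1$-close map has exactly one zero in each disc and none elsewhere, with the same signs of $U'''$ and $\partial_bU'$.

By Lemma 1(a,c), these close maps include those of all curves $z_{\tilde w}$ and $z_{n,t}(\zeta,\cdot)$ that share enough digits with $w$, provided $n$ is large. The space of words is compact. Hence there is an $n_1$ such that each word of length $n_1$ has one system of discs, valid for all its extensions, all $n\ge n_1$ and all $\zeta$. Let $M$ be the total number of discs over all words of length $n_1$.

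In layer $n$, each disc and each of the $2^{n-n_1}$ extensions $t$ of its word give one smooth arc $b=\beta(\zeta)$ of shoulders. There are no other shoulders. Away from these arcs all critical points of $U$ are nondegenerate, so the spike number is locally constant.

At $\zeta=0$ in layer $n+1$, the points labelled $t$ and $t+2^n$ both equal $z_{n,t}(1,b)$. Their two arcs therefore start at the end of arc $t$ of layer $n$. By (G2), the arcs of a layer have distinct endpoints on $\Gamma_n$. Thus each disc generates one binary tree, and $\Gamma_n$ carries $M2^{n-n_1}$ nodes.

### C. The five phases

Near a shoulder, $U''$ has a unique zero in $\tau$. Let $h(z,a,b)$ be the value of $U'$ there. The first derivatives of $h$ equal those of $U'$, because $U''=0$. A passage near the shoulder produces one maximum if $hU'''<0$, and none otherwise. Crossing an arc toward larger $b$ therefore adds
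$$\sigma=-\operatorname{sign}(U'''\,\partial_bU')$$
spikes. This sign is constant on each tree.

Consider a node at $b_0$ on $\Gamma_n$. By (G2), the rest of the cycle has only nondegenerate critical points, say $N$ maxima. In layer $n$, the curve $h=0$ is transverse to $\Gamma_n$, since $\partial_bh\neq0$. It separates the phases $N$ and $N+1$.

In layer $n+1$, the two passages start at $z_{n,t}\pm\zeta\nu+O(\zeta^2)$, where $\nu\ne0$ is a flip eigenvector. Their values of $h$ are
$$(b-b_0)\,\partial_bh\pm\zeta\,D_zh\cdot\nu+O\bigl(\zeta^2+(b-b_0)^2\bigr).$$
By (G3), they vanish on arcs $b-b_0=\mp c\zeta+O(\zeta^2)$ with $c\neq0$. Since $a-a_n(b)$ is proportional to $\zeta^2$, these arcs form a curve quadratically tangent to $\Gamma_n$. Between them exactly one passage produces a spike, which gives $2N+1$. On the two outer sides the counts are $2N$ and $2N+2$, adjacent to $N$ and $N+1$ respectively.

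This is Eq. (1), and its orientation is fixed by $\sigma$. Near any other point of $\Gamma_n$ the count simply doubles. Parts 1–3 of Theorem 1 follow.

Summing the jumps along $\Gamma_{n_1}$ gives $N_+-N_-=\sum_j\sigma_j$. No arc meets the two ends of the layers, so the counts there double at each flip. If all signs agree, the count is monotone in $b$ at fixed $\zeta$. Near $\zeta=1$ it changes by unit steps, by (G2). This proves part 4.

The limits of the nodes are the values of $b$ at the shoulders of the curves $z_w$. In a given tree, words sharing $k$ digits give values within $Cq^k$, by Lemma 1(c) and nondegeneracy. The limit set is thus compact, and it is covered by intervals of total length $O((2q)^k)$. This proves part 5. ∎

## S3. SCALING OF THE TREES

Part 1 of Theorem 2 follows from Lemma 1(a), since $Q_n$ converges along each branch. We turn to the sibling gaps.

### A. Splitting of the cycles

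Let $r_k$ be the number of consecutive zeros immediately after $w_k$. Call $w$ *tame* if every $r_k$ is finite and $r_k=o(k)$. Eventually periodic words are tame unless they are eventually zero. By the Borel–Cantelli lemma, almost every word has $r_k\le2\log_2k$ for large $k$, and so is tame.

On $\Gamma_n$, put $\Delta_n(w,b)=z_{n,t}-z_{n,t+2^{n-1}}$, with $t$ as in Eq. (S1).

**Lemma 3.** *If $w$ is tame, then $\Delta_n/D_n(w)$ converges uniformly on $J$ to a nonvanishing vector $\nu_w(b)$. If $w$ is eventually zero, the same holds for $\Delta_n/D_n(000\ldots)$.*

*Proof.* Constants may depend on $w$, but not on $n$ or $b$. Let $z_k,\tilde z_k$ be the two points at level $k$ of the composition (S3), so that $z_k=\psi^k_{w_k}(z_{k+1})$. Let $x_k,\tilde x_k$ be their counterparts for the universal maps $g_{s_{n-k}}$, and put $\ell_k=g_{s_{n-k}}(1)$. Lemma 1(d) and contraction give
$$z_k=(x_k,0)+O(\theta^k),\qquad \tilde z_k=(\tilde x_k,0)+O(\theta^k).$$

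Put $d_k=x_k-\tilde x_k$ and $m_k=d_k/d_{k+1}$, so that $d_0=D_n(w)$. Averaging $D\psi^k_{w_k}$ over the segment from $\tilde z_{k+1}$ to $z_{k+1}$ gives a matrix $T_k$ with
$$z_k-\tilde z_k=T_k(z_{k+1}-\tilde z_{k+1}),\qquad T_k=\operatorname{diag}\bigl(m_k,\ (1-w_k)\kappa\,\mathrm{Id}\bigr)+O(\theta^k). \tag{S4}$$

We next bound $m_k$ from below. If $w_k=0$, then $m_k=\ell_k$, whose modulus exceeds $1/3$. If $w_k=1$, evenness of $g_s$ and (K1) give $|m_k|\ge c|x_{k+1}+\tilde x_{k+1}|$.

This sum is a product of at most $r_k$ factors $\ell_i$ and a sum $x_j+\tilde x_j$, where either $w_j=1$ and $j<n'$, or $j=n'$. In the first case both points exceed $1/2$. In the second case they are distinct points of a fixed finite cycle of an even map. They cannot be opposite, since their images differ. In all cases,
$$|m_k|\ge c\,3^{-r_k}. \tag{S5}$$

Fix $\theta_1\in(\theta,1)$. For tame $w$, Eqs. (S4) and (S5) give
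$$T_k/m_k=\operatorname{diag}(1,\rho_k\mathrm{Id})+O(\theta_1^k),\qquad|\rho_k|\le3/10. \tag{S6}$$
Products of consecutive matrices $T_k/m_k$ are therefore uniformly bounded. Put $W_k=(z_k-\tilde z_k)/d_k$. It satisfies $W_k=(T_k/m_k)W_{k+1}$ and $W_{n'}=(1,0)+O(\theta^{n'})$. Summing the errors in (S6) yields
$$W_k=(1,0)+O(\theta_1^k). \tag{S7}$$

Now fix $j$ and let $n\to\infty$. For $k<j$, the number $m_k$ has a nonzero limit, by contraction and (S5). The matrix $T_k$ converges, uniformly in $b$, to the derivative of $\psi^k_{w_k}$ at a real point. That derivative is invertible, because a return map of a flow is a local diffeomorphism, and so are the charts $A$ and all the $F_k$.

Together with (S7), this shows that the oscillation of $W_0$ as $n\to\infty$ is $O(\theta_1^j)$ for every $j$. So $W_0$ converges uniformly, and the same argument applies to each $W_j$. For large $j$, the limit of $W_j$ is nonzero by (S7). The limit of $W_0$ is its image under an invertible matrix, and is therefore nonzero.

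If $w$ is eventually zero, use the universal pair of the word $000\ldots$ instead, so that $m_k=\ell_k$ for all $k$. The finitely many digits $1$ change only the constant in (S6). The rest of the argument is the same. ∎

### B. From phase space to the parameter plane

The two siblings belong to the same disc, so they are described by the same function $h$. Along $\Gamma_n$, put
$$H(b)=h(z_{n,t}(b),a_n(b),b),\qquad \tilde H(b)=h(z_{n,t+2^{n-1}}(b),a_n(b),b).$$
Their zeros are $b_n=b(Q_n)$ and $\tilde b_n=b(Q'_n)$. Both converge to the shoulder of $z_w$ in that disc. We compute $H(b_n)-\tilde H(b_n)$ by the mean value theorem, first in $z$ and then in $b$:
$$(D_zh+o(1))\cdot\Delta_n(w,b_n)=-(\partial_bh+o(1))\,G_n.$$
The derivatives are taken at the limiting shoulder. For tame $w$, Lemma 3 gives
$$\frac{G_n}{D_n(w)}\longrightarrow-\frac{D_zh\cdot\nu_w}{\partial_bh}. \tag{S8}$$
For eventually zero $w$, the same holds with denominator $D_n(000\ldots)$.

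For each fixed $w$, property (G3) makes this limit nonzero for almost every $p$. A countable union handles all eventually periodic words. The vector $\nu_w$ is a limit of measurable functions of $w$, so Fubini's theorem handles almost every word. This proves part 3 of Theorem 2.

By (K3), $D_{n+1}(000\ldots)/D_n(000\ldots)=g_{s_{n+1}}(1)\to-1/\alpha$. This proves part 2.

### C. The typical rate

Put $\xi(w)=\lim_k\phi_{w_0}\circ\cdots\circ\phi_{w_k}(0)$. Under fair coin tossing, its distribution is $\mu$. Let
$$m_k^*=\phi'_{w_k}\bigl(\xi(w_{k+1}w_{k+2}\ldots)\bigr).$$
We have $g_{s_{n-k}}-g=O(\delta^{k-n})$ with $\delta>2$, and all the maps contract by less than $1/2$. Hence $|m_k-m_k^*|\le C2^{k-n}$.

The numbers $m_k^*$ also obey (S5), so $\ln|m_0^*|$ is integrable. For almost every $w$, both $|m_k|$ and $|m_k^*|$ exceed $cn^{-4}$ for all $k<n'$. The terms with $k\le n-\sqrt n$ therefore contribute $o(1)$ to $\sum_k\ln|m_k/m_k^*|$. The remaining terms contribute $O(\sqrt n\ln n)$.

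Since $D_n(w)=m_0\cdots m_{n'-1}d_{n'}$, and $d_{n'}$ takes finitely many nonzero values, Birkhoff's ergodic theorem gives
$$-\frac1n\ln|D_n(w)|\longrightarrow\ln\alpha-\frac12\int\ln|g'\circ\phi_0|\,d\mu. \tag{S9}$$

Put $I_i=\int\ln|g'\circ\phi_i|\,d\mu$. Differentiating the fixed-point equation gives $g'=(g'\circ\phi_1)(g'\circ\phi_0)$, so $\int\ln|g'|\,d\mu=I_0+I_1$. The measure $\mu$ is the average of its images under $\phi_0$ and $\phi_1$, so the same integral equals $(I_0+I_1)/2$. Therefore $I_0=-I_1$, and the limit in (S9) is $\ln\gamma$ as given in Eq. (2).

On $\phi_1(I)\subset[3/4,1]$, fact (K1) gives $1.8\le|g'|\le\alpha$. Thus
$$3.3<\alpha\sqrt{1.8}\le\gamma\le\alpha^{3/2}<4.$$
Combined with (S8), this proves part 4. ∎

## S4. TONGUES WITH ARBITRARILY MANY ARMS

Let $P(\varphi)$ be a trigonometric polynomial with exactly $2k$ critical points $c_j$, all nondegenerate and with distinct values. A generic small perturbation of $\sin k\varphi$ will do. Consider the forced rotor
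$$\dot y=(\ln\varepsilon)\,y\,\chi_1(t)+KP(\varphi)\,\chi_2(t),\qquad\dot\varphi=(\omega+y)\,\chi_3(t),\qquad 0<\varepsilon<1.$$
The $\chi_i$ are smooth pulses of period one and unit integral, with disjoint supports in this order. The phase space is a thickened torus, which is an open subset of $\mathbb R^3$. The stroboscopic map is a dissipative standard map [17]:
$$y_+=\varepsilon y+KP(\varphi),\qquad \varphi_+=\varphi+\omega+y_+.$$

Its fixed points of winding number zero satisfy $y=-\omega$ and $(1-\varepsilon)\omega=-KP(\varphi)$. The Jacobian matrix has determinant $\varepsilon$ and trace $1+\varepsilon+KP'(\varphi)$. These points are therefore stable exactly when
$$-2(1+\varepsilon)<KP'(\varphi)<0.$$

For small $K>0$, the stability region in the $(\omega,K)$ plane is a single horn. Every stable point connects to this horn by decreasing $K$ at fixed $\varphi$. For large $K$, the angle must lie in a one-sided interval of length $O(1/K)$ at some $c_j$. The critical values are distinct, so the region splits into exactly $2k$ unbounded arms, separated by $2k-1$ gaps.

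Near arm $j$, put
$$\varphi=c_j+\frac xK,\qquad y=-\omega+\frac{\hat y}{K\sqrt\varepsilon},\qquad \hat a=K\bigl[(1-\varepsilon)\omega+KP(c_j)\bigr].$$
On bounded complex sets, the map becomes
$$x_+=x+\hat a+\tfrac12P''(c_j)x^2+O(\sqrt\varepsilon+K^{-1}),\qquad \hat y_+=O(\sqrt\varepsilon).$$
This is a small perturbation of the quadratic family. By (K3), a fixed iterate, affinely rescaled in $x$, satisfies (F) when $\varepsilon$ is small and $b=K$ ranges over any compact interval $J$ of sufficiently large values. Theorems 1 and 2 thus apply along every arm.

Finally, $M>0$ does occur. Take $u=\sin2\pi t+\beta(K)\sin4\pi t$, where $\beta$ passes from $0$ to $1$ along $J$. There is one maximum per forcing period at one end of $J$ and two at the other, and all critical points at the two ends are nondegenerate. Every $C^2$-close observable therefore has $N_+\neq N_-$. Almost every such observable displays an infinite quint-point cascade along each of the $2k$ arms.
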